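\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OS}{\mathrm{OPT}_{Stoch}}
\newcommand{\OA}{\mathrm{OPT}_{Adv}}
\newcommand{\ocp}{\textsc{OnlineCvx}\xspace}
\newcommand{\mixed}{\textsc{Mixed}\xspace}
\newcommand{\greedy}{\textsc{Greedy}\xspace}
\newcommand{\lingreedy}{\textsc{LinGreedy}\xspace}

\title{Optimal Robust Guarantees for Online Convex Programming\\ via Greedy}
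\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online convex programming, sets $V_t$ arrive one at a time and we pick $v_t\in V_t$ so as to keep $\psi(\sum_t v_t)$ small. The cost $\psi$ is convex, has non-decreasing gradients, and grows at most like a polynomial of degree $p$. In the \mixed model an unknown subset of the steps is i.i.d.\ and the rest is adversarial. Molinaro (SODA 2021) obtained cost $\alpha\,\OS+\beta\,\OA$ plus an additive term. For general $\psi$, both of his factors can be as large as $O(p)^{2p}$.

We determine the right factors, and show that the greedy algorithm attains them. For every cost function in the class it has $\alpha=(2+\e)^p$ and $\beta=O(p/\e)^p$, even against an adaptive adversary. The order of $\beta^{1/p}$ is known to be optimal. We prove that the base $2$ in $\alpha$ is optimal too. For homogeneous costs the base improves to $1+\e$.

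We also settle the case where no additive term is allowed and the vectors may have any size. Here greedy keeps $\beta=O(p)^p$, with $\alpha=O(1)^p$ for separable costs and $\alpha=O(p/\log p)^p$ in general. We give a matching lower bound for the general case.
\end{abstract}

\section{Introduction}

Online allocation with convex costs is much easier on stochastic inputs than on adversarial ones. For costs of degree $p$, an adversary can force a loss of $\Omega(p)^p$, while i.i.d.\ inputs allow a loss of $O(1)^p$ up to an additive term. Since an input is rarely purely of one kind, one would like an algorithm that pays the larger factor only on the adversarial part of the input, without being told which part that is.

Molinaro~\cite{Mol21} studied this question in the \mixed model and gave a primal-dual algorithm for it. His guarantee has the right order for costs that are both separable and homogeneous. Without separability the adversarial factor is squared. Without homogeneity the stochastic factor deteriorates as adversarial steps are added, even if those steps cost nothing. To our knowledge these are still the best bounds in the \mixed model, and the later robust algorithms for norm objectives of Kesselheim, Molinaro and Singla~\cite{KMS24} inherit the first loss.

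We remove both losses and prove matching lower bounds. The algorithm is the greedy one, which has no parameters and does not know the horizon.

\subsection{Our results}\label{sec:results}

\paragraph{Online Convex Programming.} In the problem \ocp we are given a cost function $\psi:\R^m_+\to\R_+$. At each time $t\in[n]$ we see a non-empty compact set $V_t\subseteq[0,1]^m$ and irrevocably pick $\bar v_t\in V_t$. We write $\ALG:=\E\,\psi(\sum_t\bar v_t)$ for the expected cost.

In the \mixed model $[n]$ is split into two sets $Stoch$ and $Adv$. For $t\in Stoch$ the set $V_t$ is a fresh sample from a distribution $\D$, and for $t\in Adv$ it is chosen by an adversary. The algorithm knows neither $\D$, nor the split, nor $k:=|Stoch|$. The benchmarks are
\[
\OA:=\E\min_{v_t\in V_t}\psi\Big(\sum_{t\in Adv}v_t\Big),
\qquad
\OS:=\inf_{v^*}\ \E\,\psi\Big(\sum_{t\in Stoch}v^*(V_t)\Big),
\]
where $v^*$ ranges over \emph{selectors}, i.e., maps with $v^*(V)\in V$. All choices are assumed to be measurable.

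The adversary of~\cite{Mol21} is oblivious, and so is the one in our lower bounds. Theorems~\ref{thm:main} and~\ref{thm:strict} allow it to be \emph{adaptive}: only $k$ and $\D$ are fixed in advance, and before each step the adversary looks at the past and either supplies a set or asks for the next sample from $\D$.

We call $\psi$ \emph{$p$-nice} if it is convex, differentiable and non-decreasing, has $\psi(0)=0$ and a non-decreasing gradient, and satisfies $\psi(\gamma u)\le\gamma^p\psi(u)$ for all $\gamma\ge1$. It is \emph{homogeneous} if $\psi(\gamma u)=\gamma^p\psi(u)$ for all $\gamma\ge0$, and \emph{separable} if $\psi(u)=\sum_r\psi_r(u_r)$.

Theorem~1 of~\cite{Mol21} assumes $p\ge2$ and the stronger growth condition $\nabla\psi(\gamma u)\le\gamma^{p-1}\nabla\psi(u)$. It states that
\begin{equation}\label{eq:form}
\ALG\le\alpha\,\OS+\beta\,\OA+C
\end{equation}
with $\alpha=O(\min\{n/k,\,p^2\})^p$, $\beta=O(p)^{2p}$ and $C=\frac32\psi(p\ones)$. Its $\alpha$ improves to $O(1)^p$ for homogeneous costs, and its $\beta$ improves to $O(p)^p$ for separable costs. Our main result needs neither hypothesis.

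\begin{thm}\label{thm:main}
Consider \ocp in the \mixed model with a $p$-nice cost, $p\ge1$. For every $c\ge2$, both versions of Algorithm~\ref{alg:greedy} satisfy
\[
\ALG^{1/p}\ \le\ c\cdot\OS^{1/p}\ +\ c\ln\frac{c}{c-1}\cdot\Big(p\cdot\OA^{1/p}+\psi(p\ones)^{1/p}\Big).
\]
If $\psi$ is homogeneous, this holds for every $c>1$.
\end{thm}

The parameter $c$ appears only in the analysis. At $c=2$ the second coefficient is $2\ln2<1.39$. Raising to the power $p$, for every $\e\in(0,1]$ we get \eqref{eq:form} with
\[
\alpha=(2+\e)^p,\qquad\beta=O(p/\e)^p,\qquad C=O(1/\e)^p\,\psi(p\ones).
\]
The theorem remains true if $\OS$ is replaced by the expected \emph{hindsight} optimum of the stochastic part, which can only be smaller. Running the algorithm on a modified cost also recovers the exact additive term stated in~\cite{Mol21} (Appendix~\ref{app:additive}).

\begin{cor}\label{cor:additive}
For every $p$-nice cost there is an algorithm satisfying \eqref{eq:form} with $\alpha=O(1)^p$, $\beta=O(p)^p$ and $C=\frac32\psi(p\ones)$.
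\end{cor}

On purely adversarial inputs, greedy was known to be $O(p)^p$-competitive for $\psi=\|\cdot\|_p^p$~\cite{AAGKKV}, and more generally for $p$th powers of \emph{$p$-supermodular} norms, that is, monotone norms whose $p$th power has non-decreasing marginals~\cite{KMS24}. See~\cite{KMPS26} for a different route to this ratio. The factor $\beta=\Omega(p)^p$ is necessary already for $\|\cdot\|_p^p$, for any $C$ depending only on $\psi$~\cite{AAGKKV,Mol17}.

For norm objectives Theorem~\ref{thm:main} gives the following (Appendix~\ref{app:norms}).

\begin{cor}\label{cor:norms}
Let $\|\cdot\|$ be a $p$-supermodular norm whose $p$th power is differentiable. Consider \ocp with objective $\|\cdot\|$ and an oblivious adversary, with the benchmarks also measured in this norm. For every $\e>0$, greedy has expected cost at most
\[
(1+\e)\Big[\OS+p\ln(1+\tfrac1\e)\cdot\big(\OA+\|\ones\|\big)\Big].
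\]
For every Orlicz norm there is an algorithm with expected cost $O(1)\,\OS+O(\log m)\,(\OA+\|\ones\|)$.
\end{cor}

The previous coefficients of $\OA$ were $O(p^2)$ and $O(\log^2m)$ respectively, and that of $\OS$ was $O(1)$~\cite{KMS24}. For $\ell_p$ norms a coefficient $1+\e$ was known in the pure random-order model~\cite{Mol17}, but not in the \mixed model.

\paragraph{Removing the additive term.} The term $\psi(p\ones)$ grows with the dimension, and it dominates unless individual vectors are small compared with the optimal load. Our next result has no such term and places no bound on the vectors.

\begin{thm}\label{thm:strict}
Consider the \mixed model with a $p$-nice cost, $p\ge2$, and arbitrary non-empty compact sets $V_t\subseteq\R^m_+$. Then \greedy satisfies
\[
\ALG\le\alpha\,\OS+O(p)^p\,\OA,
\]
where $\alpha=O(1)^p$ if $\psi$ is separable, and $\alpha=O(p/\log p)^p$ in general.
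\end{thm}

The general bound also holds against the hindsight optimum. It parallels the $O(\log m/\log\log m)$ ratio of Im et al.~\cite{IKLPP24} for makespan in random order. The proof of the separable bound uses that the benchmark is a selector. For related recent work on i.i.d.\ unit jobs with two choices, see~\cite{BPSS26,HLLXY26}.

\paragraph{Lower bounds.} The stochastic factors in both theorems are essentially the best possible. The cost functions in the next theorem also satisfy the stronger growth condition of~\cite{Mol21}.

\begin{thm}\label{thm:lower}
The following hold for randomized algorithms that know $n$, with sets $V_t\subseteq[0,1]^m$.
\begin{enumerate}
\item[a)] Let $p\ge6$ and $\psi(x,y)=x^p+y$. If \eqref{eq:form} holds on all instances, for any finite $\beta$ and $C$, then $\alpha\ge2^p/(250p^2)$.
\item[b)] For every large enough $p$ there is a homogeneous $p$-nice cost for which \eqref{eq:form} with $C=0$ requires $\alpha=\Omega(p/\log p)^p$, even on purely stochastic instances.
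\end{enumerate}
\end{thm}

Thus, with an additive term, the best $\alpha$ is $2^p$ up to a factor $O(p^2)$. Without one, the best $\alpha^{1/p}$ is $\Theta(p/\log p)$ in general and $\Theta(1)$ for separable costs. We do not know whether the trade-off between the two coefficients of Theorem~\ref{thm:main}, or the size of its additive term, is optimal.

\paragraph{Techniques.} The duals in~\cite{Mol21} are gradients of $\psi$ at a shifted and rescaled load. Rescaling helps on the stochastic steps, but it needs the horizon and makes the duals non-monotone. These are the sources of the two losses. We keep the idea of shifting, which comes from~\cite{Mol17,Mol21}, and drop the rescaling. The duals then increase, so the adversarial steps of any prefix can be charged to the last dual of that prefix. A stochastic step is compared with an average step of the optimum, as usual for i.i.d.\ inputs (e.g.,~\cite{DJSW19,Mol21}).

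The new point is to keep the resulting inequality for \emph{every} prefix and to solve this system by a nonlinear Gr\"onwall argument in the style of Bihari~\cite{Bih56}. Homogeneity is replaced by a H\"older-type inequality that becomes valid once the algorithm's cost exceeds the optimum's. Reaching that level costs one copy of $\OS^{1/p}$ and the rest of the run costs another, which explains the base $2$.

The separable case of Theorem~\ref{thm:strict} adapts the product argument behind Lata{\l}a's moment estimates~\cite{Lat97}, which were applied to offline stochastic load balancing in~\cite{Mol19}.

\section{Preliminaries}

Inequalities between vectors are coordinate-wise, and all vectors are non-negative.

\begin{ass}
In the upper bounds, $\psi$ is $p$-nice for some $p\ge1$ and is not identically zero. By monotonicity and bounded growth, this implies $\psi(p\ones)>0$.
\end{ass}

\paragraph{Bounded growth.} The next two inequalities are standard; compare~\cite{Azar16,Mol21}.

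\begin{lemma}\label{lem:growth}
For all vectors $u,w$ and all $s>0$:
\begin{enumerate}
\item[a)] $\ip{\nabla\psi(u)}{w}\le\psi(w)+(p-1)\psi(u)$;
\item[b)] $\psi(u+w)\le(1+\frac1s)^{p-1}\psi(u)+(1+s)^{p-1}\psi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking right derivatives of $\psi(\gamma u)\le\gamma^p\psi(u)$ at $\gamma=1$ gives $\ip{\nabla\psi(u)}{u}\le p\,\psi(u)$. Adding $\ip{\nabla\psi(u)}{w-u}\le\psi(w)-\psi(u)$ proves (a). For (b), write $u+w=\frac{s}{1+s}\cdot(1+\frac1s)u+\frac1{1+s}\cdot(1+s)w$, and use convexity and then the growth bound.
\end{proof}

For a random (or fixed) vector $U$, let
\[
N(U):=\big(\E\,\psi(U)\big)^{1/p}.
\]
This need not be a norm, but it has enough of the properties of one.

\begin{lemma}\label{lem:holder}
Let $U,W$ be bounded random vectors, possibly dependent, and let $x>0$ satisfy $N(U)\le x$.
\begin{enumerate}
\item[a)] If $N(W)\le x$, or if $\psi$ is homogeneous, then $\E\ip{\nabla\psi(U)}{W}\le p\,x^{p-1}N(W)$.
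\item[b)] $N(U+W)\le N(U)+N(W)$.
\item[c)] If $N(W)\le x$, then $N(U+W/s)\le(1+\frac1s)\,x$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:growth}(a) to $U$ and $\lambda W$. For $\lambda\ge1$, and for all $\lambda>0$ in the homogeneous case, we get
\[
\lambda\,\E\ip{\nabla\psi(U)}{W}\le\lambda^pN(W)^p+(p-1)x^p.
\]
Take $\lambda=x/N(W)$, or let $\lambda\to\infty$ if $N(W)=0$.

(b) Take expectations in Lemma~\ref{lem:growth}(b) with $s=N(U)/N(W)$, passing to a limit if either value is zero.

(c) The vector $U+W/s$ is $1+\frac1s$ times a convex combination of $U$ and $W$.
\end{proof}

\paragraph{Non-decreasing gradients.} Marginal costs increase with the load.

\begin{lemma}\label{lem:marginal}
For fixed $w$, the difference $\psi(u+w)-\psi(u)$ is non-decreasing in $u$. Consequently,
\[
\sum_i\big[\psi(u+w_i)-\psi(u)\big]\le\psi\Big(u+\sum_iw_i\Big)-\psi(u).
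\]
\end{lemma}

\begin{proof}
The difference equals $\int_0^1\ip{\nabla\psi(u+\tau w)}{w}\,d\tau$, which gives the first claim. For the second, replace $u$ by $u+w_1+\dots+w_{i-1}$ in the $i$th term and telescope.
\end{proof}

\section{Online Convex Programming}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $L_t:=\bar v_1+\dots+\bar v_t$ be the load of the algorithm, with $L_0=0$. We analyze two versions of the algorithm together. Like the algorithm of~\cite{Mol21}, the second only needs to optimize linear functions over $V_t$.

\begin{algorithm}[H]
\caption{\greedy and \lingreedy}\label{alg:greedy}
\begin{algorithmic}[1]
\For{each time $t$}
\State (\greedy) Pick $\bar v_t\in V_t$ minimizing $\psi(L_{t-1}+v)$, \textbf{or}
\State (\lingreedy) Pick $\bar v_t\in V_t$ minimizing $\ip{\nabla\psi(L_{t-1}+\ones)}{v}$
\EndFor
\end{algorithmic}
\end{algorithm}

We first describe the analysis informally. Let $x(\tau)$ be the $p$th root of the expected cost once a fraction $\tau$ of the stochastic steps has passed. Put $\sigma\approx\OS^{1/p}$ and $B\approx p\,\OA^{1/p}$. We will show, roughly, that once $x$ is above $\max\{\sigma,B\}$,
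\[
x(\tau)^p\ \le\ \underbrace{B\,x(\tau)^{p-1}}_{\text{adversarial steps}}\ +\ \underbrace{p\,\sigma\int_0^\tau x(\tau')^{p-1}\,d\tau'}_{\text{stochastic steps}}.
\]
Bounding the integrand by its final value would give only $x(1)\le B+p\sigma$. However, when equality holds throughout, differentiating gives $(1-B/x)\,x'\le\sigma$. So once $x$ is well above $B$, it grows at speed about $\sigma$ and not $p\sigma$.

We now set up the formal argument. Let $t_1<\dots<t_k$ be the stochastic times, let $t_{k+1}:=n+1$, and define
\[
U_j:=L_{t_{j+1}-1},\qquad W_j:=U_j+\ones\qquad(j=0,\dots,k).
\]
Thus $U_j$ is the load just before the $(j+1)$st sample, and $U_k$ is the final load. Even with an adaptive adversary, the sets $V_{t_1},\dots,V_{t_k}$ are i.i.d.\ with law $\D$, and $V_{t_{j+1}}$ is independent of $U_j$.

Let $(v_t^*)_{t\in Adv}$ be an optimal solution for the realized adversarial sets, and let $A:=\sum_{t\in Adv}v^*_t$. Then $\E\,\psi(A)=\OA$. Let $X_i\in V_{t_i}$ be any choices for the stochastic sets, possibly depending on all $k$ samples, and let $S:=X_1+\dots+X_k$. If $k=0$, all sums over stochastic steps are read as zero.

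\subsection{Relating the real and linearized costs}

Define the linearized cost of step $t$ as $f_t:=\min_{v\in V_t}\ip{\nabla\psi(L_{t-1}+\ones)}{v}$.

\begin{lemma}\label{lem:step}
Both versions of the algorithm satisfy $\psi(L_t)-\psi(L_{t-1})\le f_t$.
\end{lemma}

\begin{proof}
Let $v$ attain the minimum defining $f_t$, taking $v=\bar v_t$ for \lingreedy. In both versions $\psi(L_t)\le\psi(L_{t-1}+v)$. By convexity,
\[
\psi(L_{t-1}+v)-\psi(L_{t-1})\le\ip{\nabla\psi(L_{t-1}+v)}{v}.
\]
This is at most $f_t$, because $v\le\ones$ and the gradient is non-decreasing.
\end{proof}

Next we bound the linearized costs, beginning with the stochastic steps.

\begin{lemma}[Stochastic part]\label{lem:stoch}
For $0\le i<k$ we have $\E f_{t_{i+1}}\le\frac1k\,\E\ip{\nabla\psi(W_i)}{\E S}$.
\end{lemma}

\begin{proof}
For a fixed vector $y$,
\[
\E_{V\sim\D}\min_{v\in V}\ip{y}{v}=\frac1k\sum_{l=1}^k\E\min_{v\in V_{t_l}}\ip{y}{v}\le\frac1k\sum_{l=1}^k\E\ip{y}{X_l}=\frac1k\ip{y}{\E S}.
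\]
Since $V_{t_{i+1}}$ is independent of $W_i$, we may condition on $W_i$ and use this with $y=\nabla\psi(W_i)$.
\end{proof}

\begin{lemma}[Adversarial part]\label{lem:adv}
For $0\le j\le k$, in every scenario, $\sum_{t\in Adv,\ t<t_{j+1}}f_t\le\ip{\nabla\psi(W_j)}{A}$.
\end{lemma}

\begin{proof}
Each such $t$ has $L_{t-1}+\ones\le W_j$, so $f_t\le\ip{\nabla\psi(W_j)}{v_t^*}$. These vectors $v_t^*$ add up to at most $A$.
\end{proof}

Summing Lemma~\ref{lem:step} over $t<t_{j+1}$ and applying the last two lemmas gives, for every $j$,
\begin{equation}\label{eq:master1}
\E\,\psi(U_j)\le\E\ip{\nabla\psi(W_j)}{A}+\frac1k\sum_{i<j}\E\ip{\nabla\psi(W_i)}{\E S}.
\end{equation}
By convexity, $\psi(W_j)\le\psi(U_j)+\ip{\nabla\psi(W_j)}{\ones}$. So the shift acts as one more adversarial vector:
\begin{equation}\label{eq:master2}
\E\,\psi(W_j)\le\E\ip{\nabla\psi(W_j)}{A+\ones}+\frac1k\sum_{i<j}\E\ip{\nabla\psi(W_i)}{\E S}.
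\end{equation}

\subsection{Solving the recurrence}

\begin{lemma}\label{lem:gronwall}
Let $p\ge1$, $\sigma\ge0$, $\theta>0$ and $0\le B\le\theta$. Let $z_0,\dots,z_k\ge0$ and $x_j:=\max\{z_j,\theta\}$. Suppose that
\begin{equation}\label{eq:rec}
z_j^p\le B\,x_j^{p-1}+\frac{p\sigma}{k}\sum_{i<j}x_i^{p-1}\qquad\text{for }j=0,\dots,k.
\end{equation}
Then $x_k\le\theta+\sigma+B\ln(x_k/\theta)$. If also $\sigma\le\theta$, then $x_k\le4\theta$.
\end{lemma}

\begin{proof}
On $[\theta,\infty)$ consider $F(x):=x^{p-1}(x-B)$ and $g(x):=x-B\ln x$. Since $B\le\theta$, the function $F$ is non-negative, strictly increasing and unbounded, and $g$ is non-decreasing. Moreover,
\begin{equation}\label{eq:Fg}
F'(x)=p\,x^{p-1}-(p-1)B\,x^{p-2}\ge p\,x^{p-1}g'(x).
\end{equation}
Define $\theta=r_0\le r_1\le\dots\le r_k$ by
\[
F(r_j)=F(\theta)+\frac{p\sigma}k\sum_{i<j}x_i^{p-1}.
\]
We claim that $x_j\le r_j$. This is clear if $x_j=\theta$. Otherwise $x_j=z_j$, and \eqref{eq:rec} together with $F(\theta)\ge0$ gives $F(x_j)\le F(r_j)$.

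Integrating \eqref{eq:Fg} over $[r_j,r_{j+1}]$ and using the claim,
\[
p\,r_j^{p-1}\big(g(r_{j+1})-g(r_j)\big)\le F(r_{j+1})-F(r_j)=\frac{p\sigma}k\,x_j^{p-1}\le\frac{p\sigma}k\,r_j^{p-1}.
\]
Hence $g(r_{j+1})-g(r_j)\le\sigma/k$, and so $g(x_k)\le g(r_k)\le g(\theta)+\sigma$. This is the first assertion.

If $\sigma\le\theta$, then $y:=x_k/\theta\ge1$ satisfies $y-\ln y\le2<4-\ln4$. As $y-\ln y$ increases on $[1,\infty)$, we get $y<4$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}

Set $\sigma:=N(\E S)$, $B:=N(p(A+\ones))>0$ and $z_j:=N(W_j)$. Let $\theta:=B$ if $\psi$ is homogeneous, and $\theta:=\max\{B,\sigma\}$ otherwise. With $x_j=\max\{z_j,\theta\}$, Lemma~\ref{lem:holder}(a) gives
\[
\E\ip{\nabla\psi(W_j)}{p(A+\ones)}\le p\,x_j^{p-1}B,\qquad
\E\ip{\nabla\psi(W_i)}{\E S}\le p\,x_i^{p-1}\sigma.
\]
So \eqref{eq:master2} implies \eqref{eq:rec}, and Lemma~\ref{lem:gronwall} applies. Since $L_n\le W_k$, we have $\ALG^{1/p}\le x_k$. We show that
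\begin{equation}\label{eq:final}
\ALG^{1/p}\le x_k\le h(c):=c\,\sigma+c\ln\frac c{c-1}\cdot B.
\end{equation}

\paragraph{The case $\theta=B$.} This includes all homogeneous costs. Let $c>1$ and $\delta:=\frac{c-1}c$. Using $\ln y\le\delta y-1+\ln\frac1\delta$,
\[
x_k\le B+\sigma+B\ln\frac{x_k}B\le\sigma+\delta x_k+B\ln\frac1\delta.
\]
As $1-\delta=1/c$, this rearranges to \eqref{eq:final}.

\paragraph{The case $\theta=\sigma>B$.} The two assertions of Lemma~\ref{lem:gronwall} together give $x_k\le2\sigma+B\ln4=h(2)$. For $c\ge2$,
\[
h'(c)=\sigma+B\Big(\ln\frac c{c-1}-\frac1{c-1}\Big)\ge\sigma-B>0,
\]
so \eqref{eq:final} holds for all $c\ge2$.

\medskip
It remains to bound $B$ and $\sigma$. Lemma~\ref{lem:holder}(b) and the growth bound give $B\le p\,\OA^{1/p}+\psi(p\ones)^{1/p}$. Jensen's inequality gives $\sigma^p\le\E\,\psi(S)$. Taking the $X_i$ to be optimal in hindsight, we have $\E\,\psi(S)\le\OS$. This proves Theorem~\ref{thm:main}. \qed

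\section{Removing the Additive Term}

We now prove Theorem~\ref{thm:strict}. We keep the notation of Section~\ref{sec:main}, but the sets need not lie in $[0,1]^m$, and we consider only \greedy. We may assume that both benchmarks are finite. The expected cost of a stochastic step taken from load $u$ is
\[
\Delta(u):=\E_{V\sim\D}\min_{v\in V}\psi(u+v)-\psi(u).
\]
The next lemma reduces the theorem to a bound on $\Delta$. (For $k=0$ its conclusion holds with $K=0$ and no hypothesis.)

\begin{lemma}\label{lem:drift}
Let $\rho,K\ge0$. If $\Delta(u)\le\rho\,\psi(u)+K/k$ for all $u$, then
\[
\ALG\le2(1+\rho)^{2k}\big(K+(3p)^p\,\OA\big).
\]
\end{lemma}

\begin{proof}
We treat the adversarial steps by the telescoping argument of~\cite{AAGKKV,KMS24}. By the greedy choice and Lemma~\ref{lem:marginal}, those before time $t_{j+1}$ increase the cost by at most
\[
\sum_{t\in Adv,\ t<t_{j+1}}\big[\psi(L_{t-1}+v_t^*)-\psi(L_{t-1})\big]\le\psi(U_j+A)-\psi(U_j)\le\tfrac12\psi(U_j)+(3p)^p\psi(A).
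\]
The last step is Lemma~\ref{lem:growth}(b) with $s=3p-1$, for which $(1+\frac1s)^{p-1}\le e^{1/3}\le\frac32$. Adding the stochastic steps and rearranging, in every scenario
\[
\psi(U_j)\le2(3p)^p\psi(A)+2\sum_{i<j}\big[\psi(L_{t_{i+1}})-\psi(U_i)\big].
\]
The $i$th bracket has expectation $\E\,\Delta(U_i)$. Put $\phi_j:=\E\,\psi(U_j)$ and $K':=2K+2(3p)^p\OA$. Then $\phi_j\le K'+2\rho\sum_{i<j}\phi_i$, and by induction $\phi_j\le K'(1+2\rho)^j\le K'(1+\rho)^{2j}$.
\end{proof}

\subsection{General case}

As in Lemma~\ref{lem:stoch}, and then by Lemma~\ref{lem:marginal},
\[
k\,\Delta(u)\le\E\sum_{i=1}^k\big[\psi(u+X_i)-\psi(u)\big]\le\E\,\psi(u+S).
\]
Apply Lemma~\ref{lem:growth}(b) with $s=p/\ln p$, for which $(1+\frac1s)^{p-1}\le p$. The hypothesis of Lemma~\ref{lem:drift} follows with
\[
\rho=\frac pk,\qquad K=\Big(1+\frac p{\ln p}\Big)^p\,\E\,\psi(S).
\]
Since $(1+\rho)^{2k}\le e^{2p}$, taking $S$ optimal in hindsight proves the general case of Theorem~\ref{thm:strict}.

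\subsection{Separable case}

Here we use a one-dimensional inequality. Either one sample raises the cost by a small factor on average, or $k$ samples alone reach the current load with probability $2^{-O(p)}$. In the second case the optimum can pay for the step.

\begin{lemma}\label{lem:onedim}
Let $f:\R_+\to\R_+$ be $p$-nice, let $\xi_1,\dots,\xi_k\ge0$ be i.i.d., and let $Z:=\sum_i\xi_i$. For all $u\ge0$,
\[
\E f(u+\xi_1)-f(u)\le\big(6^{p/k}-1\big)f(u)+\frac{3\cdot12^p}{k}\,\E f(Z).
\]
\end{lemma}

\begin{proof}
If $\xi_1>u$, then $f(u+\xi_1)\le2^pf(\xi_1)$. By Lemma~\ref{lem:marginal}, $k\,\E f(\xi_1)\le\E f(Z)$. So the event $\xi_1>u$ contributes at most $\frac{2^p}k\E f(Z)$ to the left-hand side. This settles $u=0$, so assume $u>0$.

Let $Y_i:=\xi_i/u$ if $\xi_i\le u$, and $Y_i:=0$ otherwise. Let $\nu:=\E(1+Y_1)^p-1$. By the growth bound, the event $\xi_1\le u$ contributes at most $\nu f(u)$. If $(1+\nu)^k\le6^p$ we are done. Assume then that $(1+\nu)^k>6^p$. It suffices to show
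\begin{equation}\label{eq:goal}
k\nu f(u)\le2\cdot12^p\,\E f(Z).
\end{equation}

Let $P_j:=\prod_{i\le j}(1+Y_i)$. Then $M_j:=P_j^p/(1+\nu)^j$ is a martingale with $M_0=1$. Let $\tau$ be the first $j$ with $P_j\ge e$, or $\tau=k$ if there is none, and let $G$ be the event $P_\tau\ge e$. On $G$ we have $M_\tau\le(2e)^p\le6^p$, since $Y_\tau\le1$. Outside $G$ we have $\tau=k$ and $M_\tau\le(e/6)^p\le\frac12$. By optional stopping,
\[
1=\E M_\tau\le6^p\Pr(G)+\tfrac12.
\]
On $G$ we also have $Z\ge u\sum_iY_i\ge u\ln P_\tau\ge u$. Therefore
\begin{equation}\label{eq:reach}
f(u)\le2\cdot6^p\,\E f(Z).
\end{equation}

Let $\eta:=k\,\E Y_1$. Since $(1+y)^p-1\le2^py$ on $[0,1]$, we have $k\nu\le2^p\eta$. If $\eta\le1$, then \eqref{eq:reach} gives \eqref{eq:goal}. If $\eta>1$, then convexity, $f(0)=0$ and Jensen's inequality give
\[
\eta f(u)\le f(\eta u)\le\E f\Big(u\sum_iY_i\Big)\le\E f(Z),
\]
and \eqref{eq:goal} follows again.
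\end{proof}

Now let $\psi(u)=\sum_r\psi_r(u_r)$, normalized so that $\psi_r(0)=0$. Each $\psi_r$ is the restriction of $\psi$ to an axis, so it is $p$-nice. For any selector $v^*$, the vectors $X_i=v^*(V_{t_i})$ are i.i.d., and $\Delta(u)\le\E\,\psi(u+X_1)-\psi(u)$. Apply Lemma~\ref{lem:onedim} to each coordinate, add up, and take the infimum over $v^*$. The hypothesis of Lemma~\ref{lem:drift} follows with
\[
\rho=6^{p/k}-1,\qquad K=3\cdot12^p\,\OS.
\]
As $(1+\rho)^{2k}=36^p$, this completes the proof of Theorem~\ref{thm:strict}. \qed

\section{Lower Bounds}

\subsection{The base 2 is optimal: proof of Theorem~\ref{thm:lower}(a)}

Adversarial steps with $V_t=\{0\}$ cost nothing, but they hide the number of stochastic steps. We exploit this with geometrically spaced horizons, as is common in lower bounds of ski-rental type. (See~\cite{BKK22} for the effect of an unknown horizon in packing problems.) Each horizon has its own good option, and the load left behind by the earlier options doubles the final load.

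Let $\gamma:=\lceil8p\rceil$, so that $\gamma\le9p\le2^p$. Suppose that \eqref{eq:form} holds with $\alpha=2^p/(3\gamma^2)$. We derive a contradiction, which suffices because $3\gamma^2\le250p^2$.

\paragraph{The instances.} Choose an integer $J$ with $2^J\ge\gamma$, and $b\ge1$ with $\alpha b^p\ge C$. For $j=0,\dots,J$ let $b_j:=2^jb$ and $k_j:=\gamma^jk_0$, where $k_0\ge b_J^p$ is an integer. Define
\[
w_j:=\Big(\frac{b_j}{k_j},\ \frac{b_j^p}{k_j}\Big)\in[0,1]^2,\qquad V:=\{w_0,\dots,w_J\}.
\]
Since $2\le\gamma\le2^p$, the first coordinate of $w_j$ is non-increasing in $j$ and the second is non-decreasing.

Instance $I_j$ has $n=k_J$ steps. The first $k_j$ are stochastic, with $\D$ concentrated on $V$. The others are adversarial, with $V_t=\{0\}$. Thus $\OA=0$ and $\OS\le\psi(k_jw_j)=2b_j^p$, so
\begin{equation}\label{eq:assumed}
\ALG(I_j)\le3\alpha\,b_j^p.
\end{equation}

\paragraph{The cost of the algorithm.} Consider the run on $I_J$. Its first $k_j$ steps have the same distribution as in the run on $I_j$. Let $n_j$ be the expected number of these steps that use an option of index greater than $j$. Clearly $n_J=0$. For $j<J$, each such step adds at least $b_{j+1}^p/k_{j+1}$ to the second coordinate, so \eqref{eq:assumed} gives
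\[
n_j\le3\alpha\,b_j^p\cdot\frac{k_{j+1}}{b_{j+1}^p}=\frac{3\alpha\gamma}{2^p}\,k_j=\frac{k_j}\gamma.
\]
Put $k_{-1}:=0$. In expectation, at least $(1-\frac2\gamma)k_j$ of the steps in $(k_{j-1},k_j]$ therefore use an index at most $j$. Each of them adds at least $b_j/k_j$ to the first coordinate. So the final first coordinate $x$ satisfies
\[
\E x\ge\Big(1-\frac2\gamma\Big)\sum_{j=0}^Jb_j=\Big(1-\frac2\gamma\Big)\big(1-2^{-J-1}\big)\,2b_J\ge\Big(1-\frac3\gamma\Big)\,2b_J.
\]
By the inequalities of Jensen and Bernoulli, $\ALG(I_J)\ge(1-\frac{3p}\gamma)\,2^pb_J^p\ge\frac58\,2^pb_J^p$. But \eqref{eq:assumed} says that $\ALG(I_J)\le2^pb_J^p/\gamma^2$, a contradiction. \qed

\subsection{No additive term: proof of Theorem~\ref{thm:lower}(b)}

The coordinates are grouped into blocks. The cost roughly counts the blocks in use, up to a cap $R$. One hidden block is available at every step, and the algorithm cannot find it in time. Hiding one good choice among random decoys is a standard device for online set cover; see~\cite{GKL21} for that problem in random order. The main work is to express such a cost by a $p$-nice function with $p=O(R\log R)$. Our construction is inspired by the approximation of Top-$k$ norms by Orlicz norms in~\cite{KMS24}.

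\paragraph{The cost function.} Let $q\ge2$ and $R,M,T\ge1$ be integers. Index the coordinates by $(i,a)\in[M]\times[T]$, where $i$ is the block. For a vector $u$ let $z_i:=\sum_au_{i,a}^q$, and define
\begin{equation}\label{eq:Phi}
\Phi(u):=\inf_{\theta>0}\ \theta\cdot\exp\bigg(\frac1R\sum_{i=1}^M\Big[\big(1+z_i/\theta^q\big)^{1/q}-1\Big]\bigg).
\end{equation}

\begin{lemma}\label{lem:Phi}
If $p\ge q(q+R)$, then $\psi:=\Phi^p$ is $p$-nice and homogeneous.
\end{lemma}

\begin{proof}
The quantity $(1+z_i)^{1/q}$ is the $\ell_q$ norm of $(1,u_{i,1},\dots,u_{i,T})$, so it is convex in $u$. The expression in \eqref{eq:Phi} is thus the perspective of a convex function, and is jointly convex in $(u,\theta)$. Hence $\Phi$ is convex. It is also non-decreasing and homogeneous of degree $1$. So $\psi$ is convex, non-decreasing and homogeneous of degree $p$. As $p>1$, it is differentiable at the origin with gradient $0$. It remains to show that the gradient exists and is non-decreasing away from the origin.

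Regard $\Phi$ as a function of $z\ne0$, and write $\partial_l$ for $\partial/\partial z_l$. Let $\zeta_i:=z_i/\theta^q$ and $d(\zeta):=\zeta(1+\zeta)^{1/q-1}$. Then $d'(\zeta)=(1+\zeta/q)(1+\zeta)^{1/q-2}$, so
\begin{equation}\label{eq:d}
0<d'(\zeta)\le(1+\zeta)^{1/q-1}\qquad\text{and}\qquad q\,\zeta\,d'(\zeta)\ge d(\zeta).
\end{equation}
The logarithm of the expression in \eqref{eq:Phi} has derivative $1-\frac1R\sum_id(\zeta_i)$ with respect to $\ln\theta$. As $\theta$ grows, $\sum_id(\zeta_i)$ decreases strictly from $\infty$ to $0$. So the infimum is attained at the unique $\theta=\theta(z)$ with
\begin{equation}\label{eq:foc}
\sum_id(\zeta_i)=R.
\end{equation}
By the implicit function theorem, $\theta$ and hence $\Phi$ are smooth in $z$. Define
\[
h_i:=\theta^{-q}(1+\zeta_i)^{1/q-1}=\theta^{-1}(\theta^q+z_i)^{1/q-1}.
\]
Since $\theta$ is a stationary point, $\partial_l\ln\Phi=h_l/(qR)$. Differentiating \eqref{eq:foc} and using \eqref{eq:d},
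\[
0\le\partial_l\ln\theta=\frac{\theta^{-q}\,d'(\zeta_l)}{q\sum_i\zeta_id'(\zeta_i)}\le\frac{h_l}R.
\]
For all $i$ and $l$ we also have
\[
\partial_l\ln(\theta^q+z_i)\le q\,\partial_l\ln\theta+\frac1{\theta^q+z_l}\le q\,\partial_l\ln\theta+h_l.
\]
Therefore
\[
-\partial_l\ln h_i=\partial_l\ln\theta+\Big(1-\frac1q\Big)\partial_l\ln(\theta^q+z_i)\le q\,\partial_l\ln\theta+h_l\le\Big(\frac qR+1\Big)h_l,
\]
and so
\[
\partial_l\ln(\Phi^ph_i)\ge\Big(\frac p{qR}-\frac qR-1\Big)h_l\ge0.
\]
Thus $\Phi^ph_i$ is non-decreasing in $z$, and hence in $u$. Finally,
\[
\frac{\partial\psi}{\partial u_{i,a}}=\frac pR\cdot\Phi^ph_i\cdot u_{i,a}^{q-1}
\]
is a product of non-negative, non-decreasing functions of $u$.
\end{proof}

\begin{lemma}\label{lem:values}
If $z_i\ge1$ for $R$ different blocks, then $\Phi(u)\ge1$. If $u\neq0$ is supported on a single block, then $\Phi(u)\le e\|u\|_q/R$.
\end{lemma}

\begin{proof}
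In the first case put $w:=(1+\theta^{-q})^{1/q}$. The expression in \eqref{eq:Phi} is at least $\theta e^{w-1}\ge\theta w\ge1$. In the second case it is at most $\theta\exp(\|u\|_q/(\theta R))$, and we take $\theta=\|u\|_q/R$.
\end{proof}

\paragraph{The instances.} For large $p$, set
\[
q:=\lceil\log_2p\rceil,\quad R:=\lfloor p/q\rfloor-q,\quad\pi:=\frac1{2R^2},\quad M:=4R\,\pi^{-R},\quad T:=\lceil R^{p+2}\rceil.
\]
Then Lemma~\ref{lem:Phi} applies, $R=\Theta(p/\log p)$, and $R^{1/q}\le2$.

For $s\in[M]$, a sample from $\D_s$ is generated as follows. Draw a set $H\subseteq[M]$ that contains $s$, and contains every other block independently with probability $\pi$. Independently draw a uniform $a\in[T]$. The feasible set consists of the unit vectors of the coordinates $(i,a)$ with $i\in H$. There are $n=R$ steps, all stochastic.

Consider the selector that always uses block $s$, and let $u$ be its load. With probability at least $1-R^2/T\ge1-R^{-p}$ the $R$ values of $a$ are distinct, and then $\|u\|_q=R^{1/q}\le2$. In all cases $\|u\|_q\le R$. By Lemma~\ref{lem:values},
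\begin{equation}\label{eq:optsmall}
\OS\le(2e/R)^p+R^{-p}e^p\le2\,(2e/R)^p.
\end{equation}

\paragraph{The cost of the algorithm.} Draw $s$ uniformly. Let $H_t$ be the set drawn at time $t$, and let $i_t\in H_t$ be the block used by the algorithm. We bound the probabilities of two events.

The first is that $i_t=s$ for some $t$. Given the whole input and the algorithm's random bits, $s$ is uniform on $\bigcap_tH_t$. The size of this intersection is distributed as $1+\mathrm{Bin}(M-1,\pi^R)$. So the event has probability at most
\[
\E\,\frac R{|\bigcap_tH_t|}=R\cdot\frac{1-(1-\pi^R)^M}{M\pi^R}\le\frac14.
\]

The second is that $i_t\ne s$ and $i_t\in H_{t'}$ for some $t<t'$. Given $s$, the set $H_{t'}$ is independent of $i_t$. So this event has probability at most $\binom R2\pi\le\frac14$.

If neither event occurs, the blocks $i_1,\dots,i_R$ are distinct, and the cost is at least $1$ by Lemma~\ref{lem:values}. Hence $\ALG\ge\frac12$ for some $s$. With \eqref{eq:optsmall}, this gives $\alpha\ge\frac14\big(\frac R{2e}\big)^p=\Omega(p/\log p)^p$. \qed

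\begin{thebibliography}{99}
\small

\bibitem{AAGKKV} B.~Awerbuch, Y.~Azar, E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem{Azar16} Y.~Azar et al. Online algorithms for covering and packing problems with convex objectives. In \emph{FOCS}, 2016.

\bibitem{BKK22} S.~Balseiro, C.~Kroer, and R.~Kumar. Online resource allocation under horizon uncertainty. arXiv:2206.13606, 2022.

\bibitem{BPSS26} N.~Bansal, M.~Prabhu, S.~Singla, and S.~M. Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159, 2026.

\bibitem{Bih56} I.~Bihari. A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations. \emph{Acta Math. Acad. Sci. Hungar.}, 7, 1956.

\bibitem{DJSW19} N.~R. Devanur, K.~Jain, B.~Sivan, and C.~A. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{J. ACM}, 66(1), 2019.

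\bibitem{GKL21} A.~Gupta, G.~Kehne, and R.~Levin. Random order set cover is as easy as offline. In \emph{FOCS}, 2021. arXiv:2111.06842.

\bibitem{HLLXY26} Z.~Huang, K.~Lin, Q.~Lou, X.~Xiang, and P.~Yang. Generalized balls into bins. arXiv:2608.20924, 2026.

\bibitem{IKLPP24} S.~Im, R.~Kumar, S.~Li, A.~Petety, and M.~Purohit. Online load and graph balancing for random order inputs. In \emph{SPAA}, 2024. arXiv:2405.07949.

\bibitem{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem{KMS24} T.~Kesselheim, M.~Molinaro, and S.~Singla. Supermodular approximation of norms and applications. In \emph{STOC}, 2024. arXiv:2406.15180.

\bibitem{Lat97} R.~Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.}, 25(3), 1997.

\bibitem{Mol17} M.~Molinaro. Online and random-order load balancing simultaneously. In \emph{SODA}, 2017. arXiv:1610.07639.

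\bibitem{Mol19} M.~Molinaro. Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method. In \emph{SODA}, 2019. arXiv:1810.05245.

\bibitem{Mol21} M.~Molinaro. Robust algorithms for online convex problems via primal-dual. In \emph{SODA}, 2021. arXiv:2011.01435.

\end{thebibliography}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Load Balancing with Norms: Proof of Corollary~\ref{cor:norms}}\label{app:norms}

The function $\psi=\|\cdot\|^p$ is $p$-nice and homogeneous, and greedy makes the same choices for $\psi$ as for $\|\cdot\|$. Since the adversary is oblivious, $A$ is deterministic and $\|A\|$ is the adversarial optimum in the norm. Choose $S$ to minimize $\|S\|$ in hindsight. With the benchmarks measured in the norm, the quantities in \eqref{eq:final} satisfy
\[
\sigma=\|\E S\|\le\E\|S\|\le\OS,\qquad B\le p\,(\OA+\|\ones\|).
\]
The first claim follows from \eqref{eq:final} with $c=1+\e$, because $\E\|L_n\|\le(\E\|L_n\|^p)^{1/p}$.

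For the second claim we use the following theorem of~\cite{KMS24}: every Orlicz norm in $m$ dimensions is approximated pointwise, within a constant factor, by a twice differentiable $O(\log m)$-supermodular norm. Apply the first claim to that norm with $\e=1$. \qed

\section{Proof of Corollary~\ref{cor:additive}}\label{app:additive}

We modify the cost so that it decays quickly below the level $\Lambda:=\psi(p\ones)>0$. Let $q:=p+1$ and
\[
\hat\psi(u):=\int_1^\infty\big(\psi(\gamma u)-\Lambda\big)_+\,\gamma^{-q-1}\,d\gamma.
\]

\begin{lemma}\label{lem:hat}
The function $\hat\psi$ is $q$-nice. Moreover, $\hat\psi\le\psi\le\Lambda+q\hat\psi$ and $\hat\psi(\frac p8\ones)\le8^{-q}\Lambda$.
\end{lemma}

\begin{proof}
The integrand lies between $(\psi(u)-\Lambda)\gamma^{-q-1}$ and $\psi(u)\gamma^{-2}$, which gives $\hat\psi\le\psi\le\Lambda+q\hat\psi$. At $u=\frac p8\ones$ the integrand vanishes for $\gamma\le8$, and is at most $8^{-p}\Lambda\gamma^{-2}$ for $\gamma>8$. This gives the last inequality.

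Clearly $\hat\psi$ is convex, non-decreasing and zero at the origin. For $\lambda\ge1$, a change of variables gives
\[
\hat\psi(\lambda u)=\lambda^q\int_\lambda^\infty\big(\psi(\gamma u)-\Lambda\big)_+\,\gamma^{-q-1}\,d\gamma\le\lambda^q\hat\psi(u).
\]

For the gradient, fix $u$. The map $\gamma\mapsto\psi(\gamma u)$ is convex and vanishes at $0$, so it equals $\Lambda$ for at most one $\gamma$. For every other $\gamma$ the integrand is differentiable at $u$. For $u'\le u+\ones$ and every coordinate $r$, convexity and growth give
\[
0\le\gamma\,\nabla_r\psi(\gamma u')\le\psi(\gamma(u'+\ones))\le\gamma^p\,\psi(u+2\cdot\ones).
\]
So near $u$ the integrand is Lipschitz, with a constant that is a fixed multiple of $\gamma^{-2}$. By dominated convergence $\hat\psi$ is differentiable, and
\[
\nabla\hat\psi(u)=\int_{\{\gamma\ge1\,:\ \psi(\gamma u)>\Lambda\}}\nabla\psi(\gamma u)\,\gamma^{-q}\,d\gamma.
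\]
Both the domain and the non-negative integrand grow with $u$, so $\nabla\hat\psi$ is non-decreasing.
\end{proof}

Run Algorithm~\ref{alg:greedy} with the cost $\hat\psi$. Let $A$ and $S$ be the hindsight-optimal loads for the original cost $\psi$. The proof of \eqref{eq:master1} used only that these loads are feasible, so \eqref{eq:master1} holds for $\hat\psi$. Write $\hat N(U):=(\E\,\hat\psi(U))^{1/q}$, $s:=p/8$ and $\kappa:=(1+\frac1s)^{q-1}\le e^8$, and set
\[
\sigma:=\kappa\,\hat N(\E S),\qquad B:=\kappa\,\hat N(qA),\qquad\theta:=\max\{\sigma,\ B,\ \Lambda^{1/q}/8\}.
\]
Let $z_j:=\hat N(U_j)$ and $x_j:=\max\{z_j,\theta\}$.

By Lemma~\ref{lem:hat}, $\hat N(s\ones)\le\theta$. So Lemma~\ref{lem:holder}(c) gives $\hat N(W_j)\le(1+\frac1s)x_j$. Applying Lemma~\ref{lem:holder}(a) with these bounds turns \eqref{eq:master1} into
\[
z_j^q\le B\,x_j^{q-1}+\frac{q\sigma}k\sum_{i<j}x_i^{q-1}.
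\]
Lemma~\ref{lem:gronwall} now gives $z_k\le4\theta$. Since $\hat\psi\le\psi$, we have $\sigma^q\le\kappa^q\,\OS$ and $B^q\le\kappa^qq^p\,\OA$. Therefore
\[
\ALG\le\Lambda+q\,(4\theta)^q\le q\,(4e^8)^q\big(\OS+q^p\,\OA\big)+\big(1+q\,2^{-q}\big)\Lambda.
\]
As $q=p+1\ge2$, we have $q\,2^{-q}\le\frac12$, and the corollary follows. \qed

\end{document}
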